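\documentclass[leqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\VR}{VR}
\newcommand{\Ch}{\check{\mathrm C}}
\newcommand{\mcl}{\mathcal{L}}
\newcommand{\mci}{\mathcal{I}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\wt}{\widetilde}
\newcommand{\ep}{\epsilon}

\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Vietoris--Rips complexes of infinite type]{Vietoris--Rips complexes of hyperbolic surfaces need not have finite homotopy type}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
At small scales the Vietoris--Rips and \v Cech complexes of a closed Riemannian manifold have the homotopy type of a finite complex. It has been asked which assumptions on the manifold keep this true at all scales. We show that dimension two, constant curvature, analyticity and genericity are all insufficient. Every closed negatively curved surface and every closed hyperbolic $3$-manifold has a finite cover whose open Vietoris--Rips and \v Cech complexes, at some scale, have homology in infinitely many degrees. The same holds for every $C^2$-small perturbation of the metric on the cover, and for a non-empty open set of metrics on every closed manifold of dimension at least three.
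\end{abstract}

\maketitle

\section{Introduction}

When a data set is sampled more and more densely from a closed Riemannian manifold $M$, its persistent homology converges to that of the Vietoris--Rips complexes $\VR(M;r)$ \cite{CSO}. These complexes therefore describe what a computation on a large sample is estimating. For small $r$ they are homotopy equivalent to $M$ \cite{Hausmann}, and so are the complexes of all sufficiently dense samples \cite{Latschev}. Much less is known at larger scales, where one has to deal with a complex of infinite dimension on uncountably many vertices.

The metric thickening $\VR^m(M;r)$ of Adamaszek, Adams and Frick \cite{AAF} was designed to make this problem accessible to geometric methods. Gillespie \cite{Gillespie} proved that it is weakly equivalent to $\VR(M;r)$, and that the \v Cech thickening $\Ch^m(M;r)$ is weakly equivalent to the \v Cech complex $\Ch(M;r)$. For manifolds, Adams, Karassev and Virk \cite{AKV} strengthened these to homotopy equivalences. The thickenings thus have the homotopy types of CW complexes, and the next question is whether the CW complexes can be taken finite. Adams, Bush and Virk \cite[Section 7]{ABV} ask which assumptions on $M$ guarantee this at every scale. Adams, Jauhari and Mallick \cite[Question 8.6]{AJM} ask which assumptions make the \v Cech complexes finite, or at least finite-dimensional, up to homotopy.

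There is reason to hope that mild assumptions are enough. The open Vietoris--Rips complexes of the circle are odd-dimensional spheres until they become contractible \cite{Circle}. M\'emoli and Wang \cite{MW} showed that a closed real analytic Riemannian manifold has a finite barcode in each degree. The familiar examples with infinitely generated homology \cite{Circle,CSO} use the closed convention, in which simplices of diameter exactly $r$ are allowed. By analogy with Morse theory one might expect finiteness for all analytic metrics, or at least for generic ones. Our main result shows that both expectations are false, already for surfaces.

We say that $M$ has \emph{infinite type at scale $r$} if, for all sufficiently large $m\equiv 1\pmod 4$, the sphere $S^m$ is a homotopy retract of $|{\VR(M;r)}|$ and $\bbz$ is a direct summand of $H_{2m}(\Ch(M;r);\bbz)$.

\begin{introthm}\label{main}
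\leavevmode
\begin{enumerate}[label={\upshape(\arabic*)}]
\item Let $S$ be a closed negatively curved surface or a closed hyperbolic $3$-manifold. Then $S$ has a finite Riemannian cover $(M,g_0)$ such that $(M,g)$ has infinite type at some scale for every $g$ in a $C^2$-neighborhood of $g_0$.
\item Every closed manifold of dimension at least three carries a non-empty $C^2$-open set of Riemannian metrics, each of which has infinite type at some scale.
\end{enumerate}
\end{introthm}

A non-empty $C^2$-open set contains analytic metrics and meets every residual set of smooth metrics. Hence no generic condition implies finiteness. Since weak equivalences preserve homology, the theorem of \cite{Gillespie} gives the following.

\begin{introcor}\label{cor}
For the manifolds and scales of Theorem \ref{main}, none of $|{\VR(M;r)}|$, $\VR^m(M;r)$, $|\Ch(M;r)|$ and $\Ch^m(M;r)$ is homotopy equivalent to a finite-dimensional CW complex.
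\end{introcor}

The phenomenon is also visible in finite data.

\begin{introcor}\label{samples}
Let $M$ have infinite type at scale $r$, and let $X_1,X_2,\dots$ be finite subsets converging to $M$ in the Hausdorff distance. Over any field, the number of degrees in which $\VR(X_i;r)$ has non-zero homology tends to infinity.
\end{introcor}

The scale in Theorem \ref{main} depends on the metric, and the theorem does not decide the finiteness conjecture for round spheres \cite[Conjecture 7.3]{ABV}.

The construction uses the cut locus. If two small regions are joined by two geodesics of length close to $r$, then a pair of points is at distance at least $r$ exactly when two nearly linear inequalities both hold. In suitable coordinates this forbids an interval of ratios. With five such pairs of regions we lock a geometric progression of any length into place, and each length gives a homology class at one and the same scale. The lock needs many geodesics to have exactly equal lengths. We arrange that the number of these equations equals the number of unknowns, namely the positions of the regions and the scale. They can then be solved for every nearby metric.

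Several ingredients come from earlier work. Detecting a cross-polytope by a maximal simplex is a standard device for flag complexes \cite{Adamaszek,AV}. Equilibrium conditions for the diameter appear in \cite{Katz,MW}, and the use of a positive stress to turn inequalities into equalities comes from the theory of tensegrities \cite{RW}. For the approximation of a prescribed free group inside a lattice by dynamical methods, compare \cite{Bowen}. The passage to \v Cech complexes uses the known relation between bipartite independence complexes and suspensions \cite{NR}.

\subsection*{Outline}
Section \ref{notation} defines link systems, which are piecewise linear models of the relation $d<r$. In Section \ref{realizing} we realize every regular link system in a manifold, stably under perturbation of the metric. Section \ref{rigid} constructs the link system that we need. In Section \ref{cages} we use it to define maps from $|{\VR(M;r)}|$ to spheres, and in Section \ref{proof} we find right homotopy inverses to these maps and prove Theorem \ref{main}. Section \ref{persistence} treats finite samples.

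\section{Notation and preliminaries}\label{notation}

Manifolds are connected, and Riemannian metrics are smooth. We write $e_1,\dots,e_n$ for the standard basis of $\bbr^n$, and $z=(t,s)$ with $t\in\bbr$ and $s\in\bbr^{n-1}$. A set of vectors \emph{positively spans} $\bbr^n$ if every vector is a non-negative combination of them.

\subsection{Complexes}
The simplices of $\VR(M;r)$ are the finite subsets of $M$ of diameter less than $r$. Those of $\Ch(M;r)$ are the finite subsets of open balls of radius $r$. A point of a geometric realization is a probability measure supported on a simplex, and realizations carry the CW topology.

\subsection{Link systems}
A \emph{link system} $\mcl$ in $\bbr^n$ consists of a finite set $V$ of at least three \emph{sites} and a finite set of \emph{links}. A link $e$ has two distinct ends $v,v'\in V$ and a \emph{form}
$$L_e(z,z')=\langle u_{e,v},z\rangle+\langle u_{e,v'},z'\rangle-b_e,\qquad z,z'\in\bbr^n,$$
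where $u_{e,v}$ and $u_{e,v'}$ are unit vectors. The link is \emph{inner} if $b_e=0$ and \emph{outer} otherwise. It is \emph{simple} if no other link has the same ends. Let $E_0$ be the set of inner links. For $z\in(\bbr^n)^V$ we put $L_e(z)=L_e(z_v,z_{v'})$.

\begin{definition}
A link system is \emph{regular} if
\begin{enumerate}[label=(R\arabic*)]
\item the linear map $(\bbr^n)^V\times\bbr\to\bbr^{E_0}$, $(z,c)\mapsto (L_e(z)-c)_{e\in E_0}$, is an isomorphism, and
\item at each site $v$, the vectors $u_{e,v}$ of the simple links positively span $\bbr^n$.
\end{enumerate}
\end{definition}

Both conditions survive small changes of the unit vectors.

\begin{definition}\label{realdef}
An \emph{$\ep$-realization} of $\mcl$ in $M$ at scale $r$ consists of a closed ball $\mathbb B\subseteq\bbr^n$ about $0$ of radius $\Lambda\geq 2$, embeddings $\phi_v:\mathbb B\to M$ with disjoint images $U_v$, points $q_v$ outside all these images, and functions $F_e:\mathbb B\times \mathbb B\to\bbr$, subject to the following.
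\begin{enumerate}[label=(\alph*)]
\item If $v$ and $v'$ are joined by a link, then $d(\phi_v(z),\phi_{v'}(z'))<r$ if and only if $F_e(z,z')<0$ for some link $e$ joining them. If they are not joined, and in particular if $v=v'$, this distance is always less than $r$.
\item $|F_e-L_e|\leq\ep(|z|+|z'|)$ for inner links, and $|F_e-L_e|\leq \ep$ for outer links.
\item For $v'\neq v$, the point $q_v$ is at distance less than $r$ from $q_{v'}$ and from every point of $U_{v'}$.
\item Let $p\in M$. If for every $v$ there is $z$ with $|z|\leq 2$ and $d(p,\phi_v(z))<r$, then $p\in\bigcup_vU_v$.
\end{enumerate}
\end{definition}

\section{Realizing link systems in negative curvature}\label{realizing}

Let $S$ be a closed negatively curved manifold with universal cover $\wt S$. We use the following standard facts. The space $\wt S$ is Gromov hyperbolic, and its distance function is convex and has bounded Hessian on pairs at distance at least $1$. For each $\alpha>0$ there is a constant $c$ such that a broken geodesic in $\wt S$ with $k$ sufficiently long segments and all angles at least $\alpha$ exceeds the distance between its endpoints by at most $kc$. Finally, the geodesic flow of $S$ is topologically mixing \cite{Anosov}: any two non-empty open sets of unit vectors are joined by geodesics of every sufficiently large length.

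\begin{proposition}\label{realize}
Let $\mcl$ be a regular link system in $\bbr^n$, let $\ep>0$, and let $S$ be a closed negatively curved $n$-manifold. There are a Riemannian cover $X\to S$ with finitely generated fundamental group and a relatively compact open set $\Omega\subseteq X$ with the following property. If $\Omega$ is embedded in a closed Riemannian $n$-manifold $M$ whose metric is sufficiently $C^2$-close on $\Omega$ to that of $X$, then $\mcl$ has an $\ep$-realization in $M$.

If $S$ is orientable and hyperbolic and $n\geq3$, then $X$ embeds smoothly in $\bbr^n$.
\end{proposition}

\begin{proof}
We may assume that $\ep$ is small, and it suffices to obtain (b) with $O(\ep)$ in place of $\ep$. Implied constants depend only on $\mcl$ and $S$. So does the radius $\Lambda$, which is determined in the proof of (d).

Fix $o\in S$ and an isometry $T_oS\cong\bbr^n$. This gives normal coordinates at every lift of $o$. By the Hessian bound there is $a\in(0,1/100)$ such that, for any two lifts at distance at least $2$, the gradient of the distance varies by less than $\ep$ on the product of the coordinate balls of radius $a$. Choose $\delta>0$ with $2\Lambda\delta<a$ and $\delta|b_e|<a$ for all $e$. Put $\zeta=\ep\delta$.

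\emph{The cover.} Let $G$ be the graph with two vertices $v,\bar v$ for each site $v$ and with the following edges. Each link is an edge. Every other pair of distinct vertices, except the pairs $\{v,\bar v\}$, is joined by one extra edge. At each vertex prescribe pairwise distinct outgoing unit vectors for the edges, choosing that of a link $e$ at $v$ within $\ep$ of $-u_{e,v}$. Prescribe the length $R-\delta b_e$ for a link $e$, and $R-1$ for an extra edge.

For all large $R$, mixing gives geodesics of these lengths whose end vectors are arbitrarily close to the prescribed vectors at $o$. Move their endpoints to $o$ and straighten them. By the Hessian bound we get geodesic loops at $o$ with lengths within $\zeta$ and directions within $\ep$ of the prescribed ones, and with the angles at each vertex bounded below independently of $R$.

These loops define a map $G\to S$, which lifts to a map from the universal covering tree $T$ to $\wt S$. For some $c_0$ independent of $R$,
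\begin{equation}\label{tree}
\text{vertices $k$ edges apart in $T$ are at distance at least $k(R-c_0)$ in $\wt S$.}
\end{equation}
For large $R$ the group $\pi_1G$ therefore injects into $\pi_1S$. Let $X=\wt S/\pi_1G$, and let $\Omega$ be the open $3R$-neighborhood of the vertices of $G$ in $X$.

We first realize $\mcl$ in $X$, for any metric that is uniformly $C^2$-close to the given one. Such a metric is complete and negatively curved. We may assume that it changes distances up to $10R$ in $\wt S$ by less than $\zeta$, and that \eqref{tree} still holds after increasing $c_0$. For a link $e$, let $d_e$ be the new distance on the product of the coordinate balls of radius $a$ at the ends of a lift of $e$. Geodesics depend continuously on the metric, so we may also assume
\begin{equation}\label{de}
d_e(0,0)=R-\delta b_e+O(\zeta),\qquad \nabla d_e=(u_{e,v},u_{e,v'})+O(\ep).
\end{equation}

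\emph{Conditions {\upshape(a)--(c)}.} The derivative of $(z,r)\mapsto(d_e(z_v,z_{v'})-r)_{e\in E_0}$ is within $O(\ep)$ of the isomorphism in (R1), and the value of this map at $(0,R)$ is $O(\zeta)$. By the contraction principle it has a zero $(z^*,r)$ with $|z^*|+|r-R|=O(\zeta)$. In the coordinates at $v$ put
$$\phi_v(z)=z_v^*+\delta z,\qquad F_e(z,z')=\delta^{-1}\big(d_e(z_v^*+\delta z,z^*_{v'}+\delta z')-r\big),$$
and let $q_v$ be the vertex $\bar v$. For inner links $F_e(0,0)=0$, and (b) follows from \eqref{de}. By \eqref{tree}, points near distinct vertices of $T$ can be within distance $r$ only if the vertices are adjacent. This gives (a) and (c), since the extra edges have length about $R-1$.

\emph{Condition {\upshape(d)}.} Let $p$ be as in (d), and lift it to $\wt p\in\wt S$. Every site has a lift in $T$ within $R+1$ of $\wt p$. Take such lifts of three sites. By \eqref{tree} they are pairwise at most two edges apart, and since $T$ has no triangles, two of them are exactly two edges apart. Let $p_*$ be the vertex between these two.

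Both $\wt p$ and $p_*$ are within $R+1$ of two points at distance at least $2R-2c_0$. The four-point condition for hyperbolicity bounds $d(\wt p,p_*)$ independently of $R$. So for large $R$, every vertex of $T$ within $R+1$ of $\wt p$ is equal or adjacent to $p_*$. As $\bar v$ is not adjacent to $v$ in $G$, the vertex $p_*$ lies over a site, say $v$.

Write $\wt p=\exp_{p_*}\xi$. Let $e$ be a simple link at $v$, and let $p_e$ be the other end of its lift at $p_*$. No other lift of the same site is adjacent to $p_*$, so $d(\wt p,p_e)\leq r+O(\delta)$. Also $d(p_*,p_e)=r+O(\delta)$. Convexity of $d(\cdot,p_e)$ and \eqref{de} give
$$\langle u_{e,v},\xi\rangle\leq O(\delta)+O(\ep)|\xi|.$$
By (R2) we get $|\xi|=O(\delta)$, with a constant that does not involve $\Lambda$. Thus $p\in U_v$ if $\Lambda$ was chosen large enough.

\emph{Passing to $M$.} Using a fixed cutoff function, choose a metric on $X$ that is close to the original one and agrees with that of $M$ on the $2R$-neighborhood of the vertices. Paths of length less than $r$ from the sets $U_v$ and the points $q_v$ stay in this neighborhood. Hence the realization in $X$ is also a realization in $M$.

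Finally, suppose that $S$ is hyperbolic. For large $R$, the perpendicular bisectors of the edges at a vertex of $T$ cut off half-spaces whose closures are disjoint, even at infinity. The bisectors of all edges therefore divide $\wt S$ into convex cells, one for each vertex of $T$. It follows that $X$ is the interior of a ball with $1$-handles attached. If it is orientable and $n\geq 3$, it embeds in $\bbr^n$.
\end{proof}

\section{A rigid link system}\label{rigid}

We construct one link system $\mcl$ in each dimension, together with a configuration $(z_a)_{a\in\mci}$ for each even $N\geq6$. Each \emph{label} $a\in\mci$ belongs to a site $v(a)$, and $z_a\in\bbr^n$. A \emph{contact} is an inner link $e$ together with labels $a,b$ at its two ends such that $L_e(z_a,z_b)=0$. Until Section \ref{higher} we take $n=2$.

\subsection{Bands and chains}
We begin with four \emph{chain sites} $A,B,C,D$ and a site $W$. For each of
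$$(v,v';k,l)=(A,B;-1,1),\ (C,D;-1,1),\ (B,C;0,1),\ (D,A;4,5),\ (B,W;0,1)$$
join $v$ to $v'$ by two inner links, called \emph{band links}, with forms
\begin{equation}\label{band}
\tfrac1{64}(t'-2^kt)+\alpha s+\alpha's',\qquad \tfrac1{64}(2^lt-t')+\beta s+\beta's'.
\end{equation}
The absolute values of $\alpha,\alpha',\beta,\beta'$ are fixed by the unit length condition, and they are non-zero. On the positive $t$-axes both forms are positive exactly when $2^k<t'/t<2^l$. So a point at one site excludes an open interval at the other, which we call its \emph{band}. We call $A,B$ \emph{twins}, and likewise $C,D$.

\begin{lemma}\label{signs}
The signs in \eqref{band} can be chosen so that the ten forms are linearly independent on $(\bbr^2)^5$.
\end{lemma}

\begin{proof}
The four sign choices for one form span a space containing $s$, $s'$ and the $t$-part of the form. The determinant is multilinear, so it suffices to select a basis with one member from each of these ten spaces. Take the $t$-parts for the four links between twins, $s_B,s_C$ for the third pair, $s_D,s_A$ for the fourth, and $t_W-t_B,s_W$ for the fifth.
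\end{proof}

Fix such signs. The point at \emph{level} $i$ is $(2^{i-N},0)$. We place labels $x_i$ for $-5\leq i\leq N$ and $y_i$ for $-10\leq i\leq N-1$ at level $i$, and a label $w$ at level $0$. Their sites are as follows.
$$\begin{array}{c|l}
A & x_{-5},\ x_{-3},\ x_2,\ x_4,\ x_6,\ \dots,\ x_N\\
B & x_{-4},\ x_{-2},\ x_{-1},\ x_0,\ x_1,\ x_3,\ x_5,\ \dots,\ x_{N-1}\\
C & y_i \text{ for } i \text{ odd}\\
D & y_i \text{ for } i \text{ even}\\
W & w
\end{array}$$

\begin{lemma}\label{cover}
At each chain site, the open interval between two consecutive points is a union of bands of points at other sites.
\end{lemma}

\begin{proof}
We describe intervals by levels. The intervals $(-2,-1)$, $(-1,0)$ and $(0,1)$ at $B$ are the bands of $y_{-1}$, $w$ and $y_1$. The interval $(-3,2)$ at $A$ is the union of the bands of $x_{-2},x_{-1},x_0,x_1$. Every other interval has the form $(i-1,i+1)$, and is the band of the point of level $i$ at the twin site.
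\end{proof}

Let $\xi_a=(t_a,s_a)$ be variables, and let $t_a^0$ be the first coordinate of $z_a$. At a contact of a band link, the $t$-part of $L_e(\xi_a,\xi_b)$ is a non-zero multiple of $t_a/t^0_a-t_b/t_b^0$. We write $a\to b$ if the multiple is positive. The contacts of the band links are then
\begin{equation}\label{arrows}
\begin{aligned}
&x_i\to x_{i+1}\quad(i=-5,-4,-3\text{ or }i\geq1), &\quad& y_i\to y_{i+1},\\
&y_i\to x_i\quad(i\geq-1\text{ odd}), && x_i\to y_{i+1}\quad(i=-4,-2,0),\\
&x_i\to y_{i-4}\quad(i\geq2\text{ even}), && y_{i-5}\to x_i\quad(i=-5,-3),\\
&x_{-1}\to w, && w\to x_0.
\end{aligned}
\end{equation}

\subsection{Probes and hubs}
The \emph{core} consists of $x_{-5},\dots,x_4$, $y_{-10},\dots,y_3$, $w$, and the hub labels defined below. Up to scaling it does not depend on $N$. A \emph{stress} is a choice of positive weights on the contacts within the core for which the weighted sum of the forms $L_e(\xi_a,\xi_b)$ vanishes identically in $\xi$. We now add links so that a stress exists.

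Within the core, every label introduced so far can be reached from $y_{-10}$ along arrows. Each of them also leads to $w$, because it leads to the path
$$y_3\to x_3\to x_4\to y_0\to y_1\to x_1\to x_2\to y_{-2}\to y_{-1}\to x_{-1}\to w.$$
Call $x_{-5},x_{-4},y_{-9},y_{-10}$ the \emph{lowest} labels. Send a flow of size $t_a^0$ from each lowest label $a$ to $w$, and split the flow from $y_{-10}$ among walks which together use every arrow of the core. This gives positive weights on the band contacts of the core for which the weighted sum of the forms is
\begin{equation}\label{flow}
\sum_{a\text{ lowest}}t_a-\gamma t_w+(\text{a linear form in the }s_a),\qquad\gamma>0.
\end{equation}

Give each chain site the three \emph{probes} $-t$, $s$ and $-s$. Give $W$ three probes which are linear forms defined by positively spanning unit vectors. Consider the pairs made of a probe and a core label at its site where the probe is largest. For $-t$ this is the lowest label, and for $\pm s$ it is every core label of the site. We can put positive weights on these pairs so that the weighted sum of the probes cancels \eqref{flow}.

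Let $\omega_j$ be the total weight of the $j$-th probe, and let $\mu_j$ be its largest value on the configuration. The four probes $-t$ have weight $1$. Evaluating the cancellation at $\xi=z$ gives
\begin{equation}\label{virial}
\sum_j\omega_j\mu_j=0.
\end{equation}
By adding the same large weight to the eight probes $\pm s$, we may assume that each $\omega_j$ is less than the sum of the others.

There is then a strictly convex $15$-gon with side lengths $\omega_j$, in any chosen order. Cut it into consecutive triangles $H_1,\dots,H_{13}$ by the diagonals from one vertex. The odd triangles contain nine sides of the polygon, and the even ones contain six. Order the sides so that the odd triangles receive the probes of $A,C,W$ and the even ones those of $B,D$. Let $H_1$ receive the probes $s$ of $A$ and $C$, and let $H_{13}$ receive probes of two different sites.

Each triangle becomes a new site, called a \emph{hub}, with a single label. We write $h_H$ for the variable at the hub $H$, and $\nu$ for the outward unit normal of a side of $H$. If this side belongs to a probe $P$ at $v$, join $v$ to $H$ by the form $P(z)+\langle\nu,h_H\rangle$. If it is a diagonal shared with $H'$, join $H$ to $H'$ by the form $\langle\nu,h_H-h_{H'}\rangle$.

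The only relation among the normals of a triangle has the side lengths as coefficients. Hence the hub parts of these $27$ forms, which involve $26$ variables, satisfy exactly one relation, given by the lengths of the sides and diagonals. So the equations
\begin{equation}\label{hub}
\langle\nu,h_H\rangle=-\mu_j\ \text{ for the $j$-th side},\qquad\langle\nu,h_H-h_{H'}\rangle=0\ \text{ for each diagonal}
\end{equation}
have a unique solution for any numbers $\mu_j$ satisfying \eqref{virial}. We use this solution as the points $z_a$ of the hub labels. The point at $H_1$ is $0$. Weighting each diagonal by its length completes our weights to a stress.

The graph of links is bipartite. One class consists of $A,C,W$ and the even hubs, and the other of $B,D$ and the odd hubs. Lastly we add outer links from chain sites to hubs of the opposite class to which they are not yet joined. Apart from an arbitrary unit linear form at the hub, their forms are
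\begin{equation}\label{outer}
t_A-1,\quad t_B-1,\quad t_C-\tfrac12,\quad t_D-\tfrac12;\qquad t_A-\tfrac12,\quad 1-t_A.
\end{equation}
The first four are simple links. The last two join $A$ to one further hub.

\subsection{Rigidity}

\begin{lemma}\label{rigidity}
The system $\mcl$ is regular. If $L_e(\xi_a,\xi_b)\leq0$ at every contact within the core, then there is $c\in\bbr$ with $\xi_a=cz_a$ for all labels $a$ of the core.
\end{lemma}

\begin{proof}
There are $18$ sites and $10+27=2\cdot18+1$ inner links. Summing the stress over the contacts of each link gives a relation among the inner forms with positive coefficients. So if they all take the same value at a point of $(\bbr^2)^V$, this value is $0$. The point is then $0$, by Lemma \ref{signs} and uniqueness in \eqref{hub}. This proves (R1). Condition (R2) follows from the probes, the normals of the triangles and the first four links in \eqref{outer}.

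Now let $\xi$ satisfy the inequalities. Because of the stress they are all equalities. The probe $s$ shows that the points $\xi_a$ at a chain site $v$ have a common second coordinate. Choose $o_v\in\bbr^2$ with this second coordinate so that the four forms between twins vanish at $o=(o_A,o_B,o_C,o_D)$. This is possible because their $t$-parts are independent.

At the chain sites write $\xi_a=o_{v(a)}+c_az_a$. A contact $a\to b$ of a link $e$ between chain sites gives
$$L_e(o)+\kappa_e\,t_a^0\,(c_a-c_b)=0,$$
where $\kappa_e>0$ depends only on $e$. The contacts between twins show that $c_a$ is constant on each of $\{y_{-10},\dots,y_3\}$, $\{x_1,\dots,x_4\}$ and $\{x_{-5},\dots,x_{-2}\}$. The contacts $y_1\to x_1$ and $y_3\to x_3$ belong to the same link and have different $t^0_a$, so the first two constants agree. In the same way $x_{-4}\to y_{-3}$ and $x_{-2}\to y_{-1}$ show that the first and third agree. Call the common value $c$.

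These contacts, together with $x_2\to y_{-2}$ and $y_{-8}\to x_{-3}$, show that all eight forms between chain sites vanish at $o$. Thus $o=0$ by Lemma \ref{signs}. The contacts $y_{-1}\to x_{-1}$ and $x_0\to y_1$ give $c_a=c$ for the two remaining chain labels. The two band links at $W$ have independent vectors there, again by Lemma \ref{signs}, so $\xi_w=cz_w$. Uniqueness in \eqref{hub} gives the same conclusion for the hubs.
\end{proof}

\subsection{Higher dimensions}\label{higher}
Let $n\geq3$, and fix an integer $p>4n+3$. Split probes into copies which share their weight, leaving the probes $-t$ of the chain sites alone, until $A,C,W$ have $2p+1$ probes each and $B,D$ have $3p$ each. The construction above then goes through unchanged, with $12p+1$ hubs and $6p+3$ sites in each class. Regard it as lying in $\bbr^2\subseteq\bbr^n$.

Consider the bipartite graph of unlinked pairs of sites from opposite classes. Its degrees are at least $4p$ in the class of $A$ and at least $3p$ in the other class. By a theorem of Moon and Moser \cite{MM}, a bipartite graph with two classes of size $q$ has a Hamiltonian cycle if the degrees of any two non-adjacent vertices from opposite classes have sum greater than $q$. Since $7p-4n>6p+3$, we can remove $n-2$ edge-disjoint Hamiltonian cycles in turn. Index them by $j=3,\dots,n$ and orient them.

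For each edge from $v$ to $v'$ in the $j$-th cycle, add an inner link with vector $e_j$ at $v$. Its vector at $v'$ is $-e_j$, except when $v'=H_1$, where we use $-e_1$. These links are simple, and the configuration makes a contact at every pair of labels at their ends. There are now $n|V|+1$ inner links.

The equations of the $j$-th cycle say that all $j$-th coordinates equal the first coordinate at $H_1$. Hence two facts from the planar case remain true: the inner forms have no common zero other than $0$, and the contact equations of the core have only the solutions $cz$.

Spread a small weight $\theta>0$ evenly over the core contacts of each new link. The weighted sum of the forms still vanishes, except for the vector $\theta\sum_j(e_j-e_1)$ at $H_1$. Cancel this vector by moving the three normals of $H_1$ slightly in the unit sphere. This is possible because their weighted sum is a submersion at any triple of unit vectors that are not all parallel.

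The point at $H_1$ is $0$, so the move does not change the contacts. The two facts above are rank conditions, so they persist for small $\theta$. We again have a stress, and so (R1) and the second assertion of Lemma \ref{rigidity} hold. The inner vectors at $H_1$ span $\bbr^n$ and satisfy a positive relation, so they positively span. At the other sites (R2) is clear.

Thus Lemma \ref{rigidity} holds for every $n\geq2$, with $|V|=12p+6$, where $p=1$ if $n=2$. We record two more properties of the construction.
\begin{enumerate}[label=(P\arabic*)]
\item At $W$ and at each hub, the vectors of the simple inner links positively span $\bbr^n$, and each of these links has a contact in the core.
\item At a chain site, each of $-e_1,\pm e_2,\dots,\pm e_n$ is the vector of a simple inner link that has a contact in the core involving the lowest label of the site.
\end{enumerate}

\section{Cages}\label{cages}

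The open Vietoris--Rips complex requires strict inequalities, so we loosen $\mcl$ slightly. Let $\eta>0$ be small. At each chain site, replace every vector of an inner link, other than $-e_1$, by a unit vector within $O(\eta)$ of it whose first coordinate is smaller by $\eta$. Increase $b_e$ by $\eta$ for every outer link. The resulting system $\mcl_\eta$ is regular.

In this section and the next we fix an $\ep$-realization of $\mcl_\eta$ in $M$ at scale $r$. We identify a point $z$ at the site $v$ with $\phi_v(z)$. The notation $L_e$ and the word contact still refer to $\mcl$.

Constants are chosen in the following order. First $\rho>0$ is small in terms of $\mcl$. Then $\eta$ is small in terms of $\rho$, and $\ep\leq\eta/4$ is small in terms of $\eta$. Finally $N$ is any even integer that is large in terms of $\eta$. \emph{The realization does not depend on $N$.} Implied constants depend only on $\mcl$. In particular,
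\begin{equation}\label{error}
|F_e(z,z')-L_e(z,z')|=O(\eta)(|z|+|z'|)\qquad\text{for inner links.}
\end{equation}

Small errors can accumulate along the chains, so we compare a configuration with $(z_a)$ only a few levels at a time. Let $J_4$ be the core. For even $i$ with $6\leq i\leq N$ let
$$J_i=\{x_{i-3},\dots,x_i\}\cup\{y_{i-4},\dots,y_{i-1}\}.$$
These sets cover $\mci$. By \eqref{arrows}, for $i\geq6$ any label of $J_i$ can be reached from any other along arrows within $J_i$.

\begin{definition}
A family $(\xi_a)_{a\in\mci}$, with $\xi_a$ at the site $v(a)$, is a \emph{$\rho$-copy} if there are positive numbers $c_4,c_6,\dots,c_N$ with $c_N=1$ such that
$$|\xi_a-c_iz_a|\leq\rho\lambda_i\quad\text{for all }a\in J_i,\qquad\text{where }\lambda_i=c_i2^{i-N}.$$
A \emph{cage} is a $\rho$-copy whose points form a simplex of $\VR(M;r)$.
\end{definition}

Consecutive sets $J_i$ overlap, so $c_{i+2}/c_i=1+O(\rho)$ in a $\rho$-copy. Hence $\lambda_{i+2}\geq2\lambda_i$, and $\lambda_4\leq\eta$ since $N$ is large. All points of a $\rho$-copy have norm at most $2$. Along each of the chains $(x_i)$ and $(y_i)$, their first coordinates grow by a factor of at least $3/2$ at each step.

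\begin{lemma}\label{tight}
Every cage $\xi$ is an $O(\eta)$-copy. If $q\in M$ is at distance less than $r$ from all points of $\xi$, then there are $i$ and $a\in J_i$ such that $q\in U_{v(a)}$ and $|q-\xi_a|=O(\eta\lambda_i)$.
\end{lemma}

\begin{proof}
Consider a contact $(e,a,b)$ within $J_i$. We claim that $F_e(\xi_a,\xi_b)<0$. For a simple link this is condition (a) of Definition \ref{realdef}. For a band link, the other form $L_{e'}$ of the pair is at least a constant times $\lambda_i$ at $(c_iz_a,c_iz_b)$. Hence $F_{e'}(\xi_a,\xi_b)>0$, and (a) again proves the claim. By \eqref{error},
\begin{equation}\label{almost}
L_e(\xi_a,\xi_b)\leq O(\eta\lambda_i).
\end{equation}

\emph{The core.} The maximum of the contact forms of the core is a positively homogeneous function on the space of core configurations modulo $\bbr z$. By Lemma \ref{rigidity} it is positive away from $0$, so it is at least a constant times the norm. Thus \eqref{almost} shows that, after changing $c_4$ by a factor $1+O(\rho)$,
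$$|\xi_a-c_4z_a|=O(\eta\lambda_4)\qquad\text{for }a\in J_4.$$

Let $q$ be as in the statement. It may be one of the points of $\xi$. By (d) it lies in some $U_v$. Let $e$ be a simple inner link at $v$ with a core contact $(e,a,b)$, where $v(a)=v$. From $F_e(q,\xi_b)<0$ and $L_e(z_a,z_b)=0$ we obtain
$$\langle u_{e,v},q-c_4z_a\rangle\leq O(\eta)(|q|+\lambda_4).$$
If $v$ is $W$ or a hub, (P1) now gives $|q-\xi_a|=O(\eta\lambda_4)$, as required. If $v$ is a chain site with lowest label $a$, and $q=(t,s)$, then (P2) gives
\begin{equation}\label{axis}
t\geq(1-O(\eta))\,c_4t_a^0,\qquad |s|=O(\eta t).
\end{equation}

\emph{The chains.} Apply \eqref{axis} to the points of $\xi$. For an arrow $a\to b$ in $J_i$ with $i\geq6$, inequality \eqref{almost} becomes $t_a/t_a^0\leq t_b/t_b^0+O(\eta c_i)$. The arrows connect $J_i$ in both directions, so all the ratios $t_a/t_a^0$ in $J_i$ agree up to $O(\eta c_i)$. We replace $c_i$ by one of them.

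The hub points have norm $O(\eta)$. So the links \eqref{outer} show that the first coordinate of $\xi_{x_N}$ is at most $1+O(\eta)$, and is either less than $\frac12+O(\eta)$ or greater than $1-O(\eta)$. It is within $\rho$ of $1$, hence equal to $1+O(\eta)$. We may therefore keep $c_N=1$, and $\xi$ is an $O(\eta)$-copy.

\emph{A point $q$ at a chain site.} By \eqref{error} and \eqref{axis}, $q$ cannot lie in the band of a point of $\xi$, except within a factor $1+O(\eta)$ of an end of the band. In any bounded range of levels, the points of $\xi$ agree with the $z_a$ up to a common factor and a relative error $O(\eta)$. By Lemma \ref{cover}, if $t$ lies between two consecutive points of $\xi$ at $v$, it is within a factor $1+O(\eta)$ of one of them.

Below the lowest point the same conclusion follows from \eqref{axis}. Above the highest point of $A$ or $C$ it follows from \eqref{outer}. Above the highest point of $B$ or $D$, the band of $x_N$ or $y_{N-1}$ extends one level beyond the bound imposed by \eqref{outer}, so the conclusion holds there too. Together with $|s|=O(\eta t)$, this proves the lemma.
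\end{proof}

Let $\sigma$ be a simplex of $\VR(M;r)$ which contains a cage. Lemma \ref{tight} assigns a label to each vertex of $\sigma$. Any choice of one vertex with each label is an $O(\eta)$-copy, and hence a cage.

Conversely, two vertices with the same label cannot lie in one cage. At a chain site their first coordinates are too close, and at any other site a cage has only one point. So every cage in $\sigma$ has exactly one vertex with each label. Its own labelling agrees with this one, because the labels at a site are ordered by the first coordinate. Thus the labelling of $\sigma$ does not depend on the cage, and a face of $\sigma$ contains a cage if and only if it contains every label.

Let $\Delta$ be the simplex with vertex set $\mci$. The discussion above shows that the following map is well defined and continuous.

\begin{definition}\label{psi}
The map $\Psi:|{\VR(M;r)}|\to\Delta/\partial\Delta$ is given by the linear extension of the labelling on each simplex that contains a cage. It sends all other simplices to the base point.
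\end{definition}

\section{Vietoris--Rips and \v Cech complexes of infinite type}\label{proof}

Put $m=|\mci|-1=2N+12p+17$. As $N$ runs through the large even integers, $m$ runs through all large integers congruent to $1$ modulo $4$.

\begin{lemma}\label{sphere}
There is a map $f$ from $S^m$ to a finite subcomplex of $\VR(M;r)$ such that $\Psi\circ f$ has degree $\pm1$.
\end{lemma}

\begin{proof}
For a label $a$ at a chain site, let $\bar z_a$ be the point of the same level at the twin site. The sphere will be essentially the cross-polytope on the pairs $z_a,\bar z_a$, with $q_{v(a)}$ in place of $\bar z_a$ for the other labels. The hubs have to move to make room for $\bar z_{x_{-5}}$ and $\bar z_{y_{-10}}$.

\emph{Moving the hubs.} For $(\alpha,\beta)\in[0,1]^2$ put
\begin{align*}
\ell_A&=(1+\alpha)2^{-5-N},&\ell_B&=(2-\alpha)2^{-5-N},\\
\ell_D&=(1+\beta)2^{-10-N},&\ell_C&=(2-\beta)2^{-10-N}.
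\end{align*}
Replace the number $\mu_j$ of the probe $-t$ at each chain site $v$ by $-\ell_v$. These four probes have equal weights, so \eqref{virial} still holds. Then \eqref{hub} defines hub points $z_a(\alpha,\beta)$ of norm $O(2^{-N})$, with $z_a(0,0)=z_a$. The point at $H_1$ is always $0$.

Call a set \emph{admissible} for $(\alpha,\beta)$ if it consists of $z_w$, the points $z_a(\alpha,\beta)$, and at most one of $z_a,\bar z_a$ for each chain label, subject to two rules. It may contain $z_{x_{-5}}$ only if $\alpha=0$, and $\bar z_{x_{-5}}$ only if $\alpha=1$. The same applies to $y_{-10}$ and $\beta$.

Any two points of an admissible set at linked sites satisfy $L_e\leq0$ for some link $e$ between the sites, up to an error $O(2^{-N})$ for outer links. For band links, this is because the only integer strictly between any $k$ and $l$ is the level difference $0$ between twins. The link of a probe $-t$ at a chain site has the value $\ell_v-t\leq0$. All other inner links have the value $0$. For outer links the claim is immediate from \eqref{outer}.

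\emph{Making the inequalities strict.} By (R1), the values of the inner forms on $(\bbr^n)^V$ fill the hyperplane defined by their positive relation. Choose $\tau\in(\bbr^n)^V$ with $L_e(\tau)=-1$ for every inner link except one band link. Fix $\kappa>0$ small in terms of $\eta$, and translate all the points above at each site $v$ by $\kappa2^{-N}\tau_v$.

We claim that each of the inner inequalities just found becomes
\begin{equation}\label{margin}
L_e^\eta(z,z')\leq-c\,(|z|+|z'|+2^{-N})
\end{equation}
for the form $L^\eta_e$ of $\mcl_\eta$, with $c>0$ independent of $N$. There are three cases.
\begin{itemize}
\item If a vector of $e$ was changed in passing to $\mcl_\eta$, the change lowers the value by $\eta t$ at each chain end. Here $t\geq2^{-10-N}$, so this outweighs the translation.
\item If $e$ has no chain end, both points have norm $O(2^{-N})$, and the translation lowers the value by $\kappa2^{-N}$.
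\item If $e$ comes from a probe $-t$ at a chain site, its value becomes $-(t-\ell_v)-\kappa2^{-N}$, where $\ell_v=O(2^{-N})$.
\end{itemize}
This proves \eqref{margin}. The outer inequalities become $L^\eta_e\leq-\eta/2$, since $N$ is large.

Triangulate $[0,1]^2$ so finely, independently of $N$, that \eqref{margin} still holds with $c/2$ when the parameter of each hub point is moved to any vertex of a triangle containing $(\alpha,\beta)$. We require $\ep<c/2$. By (a) and (b), a translated admissible set is then a simplex of $\VR(M;r)$, even if each hub point is replaced by all of these nearby hub points.

\emph{The map.} Identify $S^m$ with the boundary of $[-2,2]^{\mci}$. Let $\chi:[-2,2]\to[0,1]$ be continuous, equal to $1$ on $[-2,-1]$ and to $0$ on $[1,2]$. For $u\in S^m$ put $\alpha=\chi(u_{x_{-5}})$ and $\beta=\chi(u_{y_{-10}})$. Give each label $a$ a mass proportional to $\max(|u_a|-1,0)$, with total mass $1$. Define $f(u)$ by placing these masses as follows, using the translated points.
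\begin{itemize}
\item If $u_a<-1$, the mass goes to $\bar z_a$ for a chain label, and to $q_{v(a)}$ otherwise.
\item If $u_a>1$ and $a$ is not a hub label, it goes to $z_a$.
\item If $u_a>1$ and $a$ is a hub label, it is divided among the points $z_a(\alpha',\beta')$, where $(\alpha',\beta')$ runs over the vertices of the triangulation, according to the barycentric coordinates of $(\alpha,\beta)$.
\end{itemize}
The support of $f(u)$ is a simplex by the previous paragraph and (c). So $f$ is a continuous map into a finite subcomplex.

If $u_a>1$ for all $a$, the support of $f(u)$ is the translate of $(z_a)$, which is a cage. Conversely, suppose that the support contains a cage. It then meets every $U_v$, so $u_a>1$ for $w$ and the hub labels. It has at most one point of each level in $U_A\cup U_B$, and the cage has as many points there as there are levels. So the point labelled $x_i$ has level $i$. It lies at the site of $x_i$, and therefore $u_{x_i}>1$. The same argument applies to $y_i$.

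Thus $\Psi\circ f$ maps $\{u\in S^m:u_a>1\text{ for all }a\}$ homeomorphically onto the interior of $\Delta$, and maps everything else to the base point.
\end{proof}

\begin{lemma}\label{cech}
The group $H_{2m}(\Ch(M;r);\bbz)$ has $\bbz$ as a direct summand.
\end{lemma}

\begin{proof}
Let $Y$ be the flag complex on $M\times\bbz/2$ in which vertices on the same side are always adjacent, and $(x,0)$ is adjacent to $(y,1)$ when $d(x,y)<r$. The two sides span contractible subcomplexes $Y_0$ and $Y_1$.

The chains of $(Y,Y_0\cup Y_1)$ form a double complex. It is generated by the simplices $(\sigma\times0)\cup(\sigma'\times1)$ with $\sigma$ and $\sigma'$ non-empty. The sets $\sigma$ which occur are the simplices of $\Ch(M;r)$. For fixed $\sigma$, the sets $\sigma'$ are all the non-empty finite subsets of the intersection of the open $r$-balls about the points of $\sigma$, so they form a contractible complex. Taking homology in $\sigma'$ first gives
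$$H_{k+1}(Y)\cong H_k(\Ch(M;r))\qquad\text{for }k\geq1.$$
It therefore suffices to show that $S^{2m+1}$ is a homotopy retract of $|Y|$.

Let $\pi:V\to\bbz/2$ be the bipartition of the sites. For $j\in\bbz/2$, define the $j$-th \emph{sheet} by placing $U_v$ on side $\pi(v)+j$ and $q_v$ on the other side. The map $f$ lifts to a map $f_j$ into each sheet. If points of $U_v$ and $U_{v'}$ in different sheets lie on opposite sides, then $\pi(v)=\pi(v')$, so $v$ and $v'$ are not linked. Also, $q_v$ in one sheet lies on the same side as $U_v$ in the other. By (a) and (c), vertices in different sheets are always adjacent. We obtain a map $f_0*f_1:S^m*S^m\to|Y|$.

Suppose that a simplex of $Y$ contains a cage in each sheet, and let $q$ be any of its vertices. The side opposite to $q$ contains cage points at every site. By (d), $q$ lies over some $U_v$, and so it belongs to one of the sheets. It is at distance less than $r$ from all points of the cage in that sheet, because those at sites linked to $v$ are on the opposite side. Lemma \ref{tight} therefore labels the simplex by $\mci\times\bbz/2$.

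As in Definition \ref{psi}, we get a map from $|Y|$ to the simplex on $\mci\times\bbz/2$ modulo its boundary. By the end of the proof of Lemma \ref{sphere}, its composite with $f_0*f_1$ maps one open set homeomorphically onto the open simplex and the rest to the base point. So the composite has degree $\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{sphere} and \ref{cech}, a closed manifold in which $\mcl_\eta$ has an $\ep$-realization at scale $r$ has infinite type at that scale. We apply Proposition \ref{realize} to $\mcl_\eta$.

For (1), every finitely generated subgroup of $\pi_1S$ is an intersection of subgroups of finite index. This is due to Scott \cite{Scott} for surfaces and to Agol \cite{Agol} for closed hyperbolic $3$-manifolds. By Scott's criterion \cite[Lemma 1.4]{Scott}, the compact set $\overline\Omega\subseteq X$ then embeds in a finite cover $M$ of $S$ through which $X\to S$ factors. Proposition \ref{realize} applies to the lifted metric on $M$ and to all metrics $C^2$-close to it.

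For (2), let $M$ have dimension $n\geq3$. Take for $S$ any closed orientable hyperbolic $n$-manifold, which exists by \cite{Borel}. Then $X$ embeds in $\bbr^n$, and hence in a chart of $M$. Choose a metric on $M$ which agrees with that of $X$ on $\overline\Omega$. Proposition \ref{realize} applies to all metrics $C^2$-close to this one.
\end{proof}

The proof produces one exceptional scale for each metric, which leaves the following open.

\begin{question}
Can a closed hyperbolic surface have Vietoris--Rips homology in infinitely many degrees at every scale in an interval?
\end{question}

\section{The homology of finite samples}\label{persistence}

Each class that we have found is carried by finitely many points and by strict inequalities. It must therefore appear in every sufficiently dense sample.

\begin{proof}[Proof of Corollary \ref{samples}]
Let $f:S^m\to|{\VR(M;r)}|$ have a left homotopy inverse. Its image lies in a finite subcomplex $K$, whose simplices have diameter less than $r-2\delta$ for some $\delta>0$. For large $i$ we can move every vertex of $K$ by less than $\delta$ into $X_i$. This defines a simplicial map $K\to\VR(X_i;r)$ which is contiguous in $\VR(M;r)$ to the inclusion of $K$. Hence $f$ factors up to homotopy through $|{\VR(X_i;r)}|$, and $S^m$ is a homotopy retract of that space. Apply this to any finite number of values of $m$.
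\end{proof}

\begin{thebibliography}{99}

\bibitem{Adamaszek} M. Adamaszek, \emph{Splittings of independence complexes and the powers of cycles}, J. Combin. Theory Ser. A \textbf{119} (2012).

\bibitem{Circle} M. Adamaszek and H. Adams, \emph{The Vietoris--Rips complexes of a circle}, Pacific J. Math. \textbf{290} (2017).

\bibitem{AAF} M. Adamaszek, H. Adams and F. Frick, \emph{Metric reconstruction via optimal transport}, SIAM J. Appl. Algebra Geom. \textbf{2} (2018).

\bibitem{ABV} H. Adams, J. Bush and \v Z. Virk, \emph{The connectivity of Vietoris--Rips complexes of spheres}, arXiv:2407.15818.

\bibitem{AJM} H. Adams, E. Jauhari and S. Mallick, \emph{Homotopy connectivity of \v Cech complexes of spheres}, arXiv:2502.00122.

\bibitem{AKV} H. Adams, A. Karassev and \v Z. Virk, \emph{Vietoris thickenings and complexes of manifolds are homotopy equivalent}, arXiv:2512.23108.

\bibitem{AV} H. Adams and \v Z. Virk, \emph{Lower bounds on the homology of Vietoris--Rips complexes of hypercube graphs}, Bull. Malays. Math. Sci. Soc. \textbf{47} (2024).

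\bibitem{Agol} I. Agol, \emph{The virtual Haken conjecture}, with an appendix by I. Agol, D. Groves and J. Manning, Doc. Math. \textbf{18} (2013).

\bibitem{Anosov} D. V. Anosov, \emph{Geodesic flows on closed Riemannian manifolds of negative curvature}, Trudy Mat. Inst. Steklov. \textbf{90} (1967).

\bibitem{Borel} A. Borel, \emph{Compact Clifford--Klein forms of symmetric spaces}, Topology \textbf{2} (1963).

\bibitem{Bowen} L. Bowen, \emph{Free groups in lattices}, Geom. Topol. \textbf{13} (2009).

\bibitem{CSO} F. Chazal, V. de Silva and S. Oudot, \emph{Persistence stability for geometric complexes}, Geom. Dedicata \textbf{173} (2014).

\bibitem{Gillespie} P. Gillespie, \emph{Vietoris thickenings and complexes are weakly homotopy equivalent}, arXiv:2303.01019.

\bibitem{Hausmann} J.-C. Hausmann, \emph{On the Vietoris--Rips complexes and a cohomology theory for metric spaces}, in: Prospects in Topology, Ann. of Math. Stud. \textbf{138}, 1995.

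\bibitem{Katz} M. Katz, \emph{On neighborhoods of the Kuratowski imbedding beyond the first extremum of the diameter functional}, Fund. Math. \textbf{137} (1991).

\bibitem{Latschev} J. Latschev, \emph{Vietoris--Rips complexes of metric spaces near a closed Riemannian manifold}, Arch. Math. \textbf{77} (2001).

\bibitem{MW} F. M\'emoli and Q. Wang, \emph{Critical diameters and Vietoris--Rips filtrations}, arXiv:2609.33009.

\bibitem{MM} J. Moon and L. Moser, \emph{On Hamiltonian bipartite graphs}, Israel J. Math. \textbf{1} (1963).

\bibitem{NR} U. Nagel and V. Reiner, \emph{Betti numbers of monomial ideals and shifted skew shapes}, Electron. J. Combin. \textbf{16} (2009).

\bibitem{RW} B. Roth and W. Whiteley, \emph{Tensegrity frameworks}, Trans. Amer. Math. Soc. \textbf{265} (1981).

\bibitem{Scott} P. Scott, \emph{Subgroups of surface groups are almost geometric}, J. London Math. Soc. \textbf{17} (1978); correction, ibid. \textbf{32} (1985).

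\end{thebibliography}

\end{document}
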